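\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\def\bC{\mathbb{C}}\def\bQ{\mathbb{Q}}\def\bR{\mathbb{R}}\def\bZ{\mathbb{Z}}\def\bV{\mathbb{V}}
\def\cM{\mathcal{M}}\def\cD{\mathcal{D}}\def\cF{\mathcal{F}}
\def\olS{\overline S}\def\tPhi{\tilde\Phi}

\begin{document}

\title{Generic degrees of two-parameter period mappings without completions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent\textbf{Abstract.} We give short proofs of the results of Chen and Deng on the generic degree of a period map on a surface. A boundary formula for the degree follows from leading terms of algebraic functions, with no Kato--Usui space. For their three families of Calabi--Yau threefolds, we obtain the degrees $2,1,1$ and the generic Torelli theorem by hand from the Picard--Fuchs operators.\par}

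\section{Introduction}

A period map sends each member of a family of varieties to its polarized Hodge structure. Its generic degree counts the members that share a general Hodge structure. The generic Torelli theorem is the statement that this number is $1$ on the moduli space.

Let $\Phi:S\to\Gamma\backslash D$ be a generically finite period map on a smooth quasi-projective surface, and let $\olS$ be a smooth projective completion with simple normal crossing boundary. The first main result of Chen and Deng \cite[Theorem 1.1]{CD24} says informally that $\deg\Phi$ can be found from monodromy and limiting mixed Hodge structures (LMHS) at the boundary. We prove it in the following form, made precise in Theorem \ref{thm:formula} and Corollary \ref{cor:local}.

\begin{theorem}\label{thm:A}
Suppose that $s\in\olS-S$ has a two-dimensional monodromy cone. Then $\deg\Phi$ is at most the number of ways in which $\Gamma$ matches the nilpotent orbit at $s$ with the nilpotent orbit at a boundary point. It equals the number of these matchings that extend to the local period maps.
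\end{theorem}

Computing the degree at a boundary point goes back to work on one-parameter families \cite{Usu08,Shi09,HK21}. The proof in \cite{CD24} uses Kato--Usui spaces \cite{KU08} and the completion theorem of Deng and Robles \cite{DR23}. We do not complete the target. Instead we regard the points of a fiber as algebraic functions of one of them, and take their leading terms along a ray of irrational slope.

The second main result concerns three families of toric Calabi--Yau hypersurfaces. Each is defined over a simplified moduli space $\cM_{\rm simp}$, and is pulled back from the complex moduli space $\cM$. Here $\Gamma$ may be the monodromy group over $\cM$, or any larger group of integral isometries.

\begin{theorem}[{\cite[Theorem 1.2]{CD24}}]\label{thm:B}
On $\cM_{\rm simp}$, the generic degree of the period map is $2$ for $V_{(2,29)}$, and is $1$ for $V_{(2,38)}$ and for the mirror octic $V_{(2,86)}$.
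\end{theorem}

\begin{corollary}\label{cor:torelli}
The generic Torelli theorem holds for all three families.
\end{corollary}

In \cite{CD24} this is deduced from the boundary formula, after resolving the discriminants, listing the LMHS types at the crossings, and computing monodromy matrices and symplectic forms, partly by computer. Our proof needs none of these steps and is independent of Theorem \ref{thm:A}. A local map $g$ with $\Phi\circ g=\Phi$ preserves the Yukawa cubic and the second order Picard--Fuchs equation up to scale, and we solve for $g$ directly. For $V_{(2,38)}$ this turns up an extra involution that is not accounted for in \cite{CD24}. It is excluded because $\sqrt3$ is irrational.

Recovering a variety from differential invariants of its periods is an idea of Carlson--Griffiths and Donagi \cite{CG80,Don83}, and Voisin used the Yukawa cubic in this way for the quintic \cite{Voi99}. We also use two classical devices: the M\"obius covariance of the Euler--Poisson--Darboux equation \cite{Dar89}, and a residue argument from the theory of elementary integration \cite{Ros76}.

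Section \ref{sec2} fixes notation and states the results we quote. Section \ref{sec3} proves Theorem \ref{thm:A}. Section \ref{sec4} puts the three Picard--Fuchs systems in normal form, and Section \ref{sec5} proves Theorem \ref{thm:B}.

\section{Background materials}\label{sec2}

\subsection{Toric geometry}
The threefolds are Batyrev's smooth Calabi--Yau compactifications \cite{Bat94} of the hypersurfaces $f=1+\sum_{j=1}^6\lambda_jX^{v_j}=0$ in $(\bC^*)^4$. Here $v_1,v_2,v_3$ are the first three standard basis vectors. The other vectors, and coordinates $x,y$ on $\cM_{\rm simp}$, are as follows.
\[
\begin{array}{c|ccc}
 & V_{(2,29)} & V_{(2,38)} & V_{(2,86)}\\ \hline
v_4 & (0,-1,-1,0) & (1,2,1,3) & (0,0,0,1)\\
v_5 & (1,1,2,3) & (-4,-5,-2,-3) & (-2,-2,-2,-1)\\
v_6 & (-2,-1,-2,-3) & (-1,-1,0,0) & (-1,-1,-1,0)\\
x & -27\lambda_1\lambda_5\lambda_6 & -27\lambda_1\lambda_2\lambda_6 & 256\lambda_1\lambda_2\lambda_3\lambda_6\\
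y & -27\lambda_2\lambda_3\lambda_4 & -27\lambda_3\lambda_4\lambda_5/\lambda_6^3 & 4\lambda_4\lambda_5/\lambda_6^2
\end{array}
\]
Each family is smooth over a Zariski open subset $S$ of the $(x,y)$-plane. The lattice $H_\bZ=H^3/\text{torsion}$, with intersection form $Q$, has Hodge numbers $(1,2,2,1)$, and $S\to\cM$ is dominant and generically finite \cite[\S\S4.1, 6.1]{CK99}.

For $V_{(2,29)}$, the exchanges $v_1\leftrightarrow v_2$, $v_3\leftrightarrow v_5$, $v_4\leftrightarrow v_6$ extend to an automorphism of $\bZ^4$, which sends the fourth basis vector to $(-1,-1,-1,-2)$. So $\iota(x,y)=(y,x)$ preserves the map to $\cM$, and $\Phi\circ\iota=\Phi$.

Let $\omega=(2\pi i)^{-3}\operatorname{Res}\big(f^{-1}\bigwedge_j dX_j/X_j\big)$. Locally we view $\omega$ as a function with values in $H_\bC$. A \emph{rational period} is a function $Q(\epsilon,\omega)$ with $\epsilon\in H_\bQ$. For small $\lambda_j$, the compact torus $|X_j|=1$ avoids the hypersurface and is null-homologous in the toric variety. It is therefore the tube over a rational $3$-cycle, and the constant term $\varpi$ of $1/f$ is a rational period. Explicitly, $\varpi=\sum_{m,n\ge0}c(m,n)z_1^mz_2^n$, where in the three cases
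\begin{equation}\label{eq:c}
c(m,n)=\frac{(3m+3n)!}{m!^3\,n!^3},\qquad \frac{(3m)!}{m!^2\,n!^3\,(m-3n)!},\qquad \frac{(4m)!}{m!^3\,n!^2\,(m-2n)!},
\end{equation}
and $(z_1,z_2)=(\frac x{27},\frac y{27})$, $(\frac x{27},-\frac y{27})$, $(\frac x{256},\frac y4)$.

\subsection{Hodge theory}
Let $\bV$ be a polarized integral variation of Hodge structure on a smooth quasi-projective surface $S$. Let $\Gamma\le\operatorname{Aut}(H_\bZ,Q)$ contain its monodromy. We assume that the local lifts $\tPhi$ of $\Phi:S\to\Gamma\backslash D$ are generically immersions. Then the general fiber is discrete, because the locus where they are not immersions has image of dimension at most one.

We quote two theorems. The first is that of Cattani, Deligne and Kaplan \cite[Theorem 1.1]{CDK95}: \emph{in a polarized integral variation of weight $0$ on a smooth variety, the integral classes of type $(0,0)$ and bounded norm form an algebraic variety, finite over the base.} We use it only to know that the fibers of $\Phi$ vary algebraically.

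Apply it to $\operatorname{Hom}(\mathrm{pr}_1^*\bV,\mathrm{pr}_2^*\bV)$ on $S\times S$. All isometries have the same norm, and belonging to $\Gamma$ is a locally constant condition. Hence $\{(P,P'):\Phi(P)=\Phi(P')\}$ is Zariski closed. Over a Zariski open subset of the first factor it is thus an unramified covering of degree $\deg\Phi$.

We write the local sections of this covering as $P\mapsto(P,g(P))$ and call the maps $g$ \emph{branches}. Their coordinates are algebraic functions. Since $\Gamma$ is countable, each branch satisfies
\begin{equation}\label{eq:branch}
\tPhi\circ g=\gamma\,\tPhi
\end{equation}
for a single $\gamma\in\Gamma$. In particular $g$ is locally biholomorphic at a general point.

The second theorem is needed only in Section \ref{sec3}. At $t\in\olS$ choose rational functions $z_1,z_2$ as local coordinates, so that the boundary is $z_1\cdots z_k=0$ with $0\le k\le2$. For $j\le k$ put $z_j=e^{2\pi iw_j}$. The monodromy about $z_j=0$ is quasi-unipotent; let $N_j$ be the logarithm of its unipotent part, and put $N_t(w)=\sum w_jN_j$. Schmid's nilpotent orbit theorem \cite[Theorem 4.12]{Sch73}, applied after extracting roots of the $z_j$, says that a lift of $\Phi$ near $t$ has the form
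\begin{equation}\label{eq:schmid}
\tPhi_t=\exp(N_t(w))\,\psi_t,\qquad \psi_t\to F_t\in\check D\quad\text{as }z\to0.
\end{equation}
We call $t$ a \emph{corner} if $k=2$ and $N_1,N_2$ are linearly independent. Its monodromy cone is $\sigma_t=N_t(\bR^2_{>0})$.

\section{Generic degree of two-parameter period mappings}\label{sec3}

\subsection{A degree-computing formula}
Fix a corner $s$ and a vector $a\in\bR^2_{>0}$ of irrational slope. \emph{Along the ray $a$} means at the points $w=i\rho a+\xi$, where $\xi$ ranges over any fixed ball in $\bC^2$ and $\rho\to+\infty$. For $m\in\bQ^2$ put $z^m=e^{2\pi i\,m\cdot w}$. Then $|z^m|\asymp e^{-2\pi\rho\,m\cdot a}$, so distinct monomials have distinct exponential rates. The next lemma is the usual Newton polygon argument.

\begin{lemma}\label{lem:newton}
Along the ray, each determination $h$ of a nonzero algebraic function on $S$ is holomorphic, and $h=(c+o(1))z^m$ for some $c\ne0$ and $m\in\bQ^2$.
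\end{lemma}

\begin{proof}
A nonzero convergent power series has a single dominant monomial, so the claim holds for rational functions. In particular we eventually avoid any given curve, and $h$ is holomorphic.

Let $\sum f_jh^j=0$ with $f_j$ rational and $f_0\neq0$. At each point the two largest terms are comparable, so $|h|\asymp|z^m|$ for one of finitely many $m$. By connectedness $m$ does not depend on the point. Write the equation in terms of $h/z^m$ and divide by its largest monomial. This shows that the limit values of $h/z^m$ are roots of one nonzero polynomial. By connectedness there is only one limit value.
\end{proof}

\begin{definition}
A \emph{matching} consists of a corner $t$, a matrix $M\in GL_2(\bQ)$ with $Ma\in\bR_{>0}^2$, and a vector $b\in\bC^2$ taken modulo $\bZ^2$, such that for some $\gamma\in\Gamma$
\begin{equation}\label{eq:match}
\gamma N_s(w)\gamma^{-1}=N_t(Mw),\qquad \gamma F_s=\exp(N_t(b))F_t .
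\end{equation}
It \emph{extends} if $\gamma$ can be chosen so that $\gamma\tPhi_s(w)=\tPhi_t(Mw+b+o(1))$ along the ray, with a holomorphic error term.
\end{definition}

\begin{theorem}\label{thm:formula}
The number of matchings that extend is $\deg\Phi$.
\end{theorem}

\begin{proof}
Let $g$ be one of the $\deg\Phi$ branches along the ray. By Lemma \ref{lem:newton}, applied to projective coordinates on $\olS$, the point $g(w)$ tends to some $t\in\olS$. By the same lemma, its logarithmic coordinates at $t$ are
\[
w'=Mw+b+o(1),
\]
where $M$ is a rational $k\times2$ matrix and $Ma$ has positive entries. We have $\tPhi_t\circ g=\gamma\tPhi_s$ by \eqref{eq:branch}.

Translations by $\bZ^2$ permute the branches. So for sufficiently divisible $n\in\bZ^2$, the translation $w\mapsto w+n$ fixes $g$ and adds $Mn$ to $w'$. It multiplies $\tPhi_t\circ g$ by $A=\exp N_t(Mn)$, and $\gamma\tPhi_s$ by $B=\gamma\exp(N_s(n))\gamma^{-1}$. Hence the elements $A^{-j}B^j$ of $\Gamma$ all fix a common point of $D$. The stabilizer is finite, so $A^j=B^j$ for some $j>0$.

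Taking logarithms gives the first equation of \eqref{eq:match}. As $N_s$ is injective, $t$ is a corner and $M$ is invertible. Now cancel $\exp N_t(Mw)$ using \eqref{eq:schmid} and pass to the limit. This gives the second equation. Thus $g$ determines a matching that extends. Conversely, every matching that extends comes from a branch, by definition.

Suppose that $g$ and $g'$ give the same matching. By Cauchy's estimates, $w\mapsto Mw+b+o(1)$ has an inverse of the same form along the ray $Ma$. So $g'\circ g^{-1}$ is a branch along that ray, of the form $w\mapsto w+\varepsilon(w)$ with $\varepsilon=o(1)$. If $\varepsilon_j\not\equiv0$, then Lemma \ref{lem:newton}, applied to $e^{2\pi i\varepsilon_j}-1$, gives $\varepsilon_j=(c+o(1))z^m$. The $l$-th iterate then changes $w_j$ by $(lc+o(1))z^m$, and the iterates are infinitely many distinct branches. This is impossible, so $g=g'$.
\end{proof}

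\subsection{From the local degree to the global degree}
Define the \emph{local degree} $e_s$ to be the number of matchings with $t=s$ and $M=1$ that extend. In particular $e_s=1$ if the only matching $(s,1,b)$ is the trivial one.

\begin{corollary}\label{cor:local}
Suppose that every matching has $t=s$ and $\gamma\sigma_s\gamma^{-1}=\sigma_s$. Then $\deg\Phi$ is $e_s$ or $2e_s$. It is $2e_s$ exactly when some matching that exchanges the edges of $\sigma_s$ extends. If the two edges have different LMHS types, then $\deg\Phi=e_s$.
\end{corollary}

\begin{proof}
Conjugation by $\gamma$ preserves $\operatorname{End}(H_\bZ)$, so it fixes or exchanges the primitive generators of the edges. Thus $M$ is the identity or one particular involution. If a branch of the second kind exists, composition with it is a bijection from the branches of the first kind to those of the second. In that case \eqref{eq:match} shows that the edges have the same LMHS type.
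\end{proof}

\begin{remark}
This is our form of the factorization in \cite[\S3]{CD24}. There it is assumed that no other boundary cone is conjugate to $\sigma_s$, which for the cones of a weak fan implies our hypothesis.

The criterion given there for the factor $2$ asks only that an exchange preserve the nilpotent orbit. For general $\Gamma$ one must also ask that it extend. Let $E_j$ be a family of elliptic curves with invariant $j$ and a nodal fiber at $j=\infty$, and take $\Gamma=Sp_8(\bZ)$. For $c=1,2$, the families $E_x\times E_{x+1}\times E_y\times E_{y+c}$ have the same nilpotent orbit at their only corner $(\infty,\infty)$. Their degrees are $2$ and $1$.
\end{remark}

\section{Examples: Calabi--Yau 3-folds in toric varieties}\label{sec4}

\subsection{Picard--Fuchs systems and Yukawa couplings}
Put $\theta_x=x\partial_x$ and $\theta_y=y\partial_y$. The ratios of neighboring coefficients in \eqref{eq:c} show that $\varpi$ is killed by the following well-known operators.
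\begin{align*}
V_{(2,29)}:\quad & L_2=\theta_x^2-\theta_x\theta_y+\theta_y^2-(x+y)(\theta+\tfrac13)(\theta+\tfrac23), && \theta=\theta_x+\theta_y,\\
& L_3=\theta_x^3-x(\theta+\tfrac13)(\theta+\tfrac23)(\theta+1);\\
V_{(2,38)}:\quad & L_2=\theta_x\theta-x(\theta_x+\tfrac13)(\theta_x+\tfrac23), && \theta=\theta_x-3\theta_y,\\
& L_3=27\theta_y^3+y\,\theta(\theta-1)(\theta-2);\\
V_{(2,86)}:\quad & L_2=4\theta_y^2-y\,\theta(\theta-1), && \theta=\theta_x-2\theta_y,\\
& L_3=\theta_x^2\theta-x(\theta_x+\tfrac14)(\theta_x+\tfrac12)(\theta_x+\tfrac34).
\end{align*}
We check that they kill all periods by a form of the Frobenius method (compare \cite{HKTY95}).

\begin{lemma}\label{lem:PF}
We have $L_2\omega=L_3\omega=0$. Moreover $Q(\epsilon,\omega)\not\equiv0$ for every nonzero $\epsilon\in H_\bC$.
\end{lemma}

\begin{proof}
Let $\cD$ be the ring of differential operators over $\bC(x,y)$. The space $\cD\omega$ has dimension at most $6$ over $\bC(x,y)$ and surjects onto $\cD\varpi$. So both claims follow if $\dim\cD\varpi\ge6$. In the three cases let $\ell=m+n$, $m$, $m$, and consider the ideals
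\[
I=(A,n^e)=(m^2-mn+n^2,\,n^3),\quad (m(m-3n),\,n^3),\quad (m^2(m-2n),\,n^2).
\]
Each has codimension $6$ in $\bC[m,n]$.

Suppose that a finite sum $\sum_{k\in\bZ^2}z^kP_k(\theta_x,\theta_y)$ kills $\varpi$. After multiplying by a monomial, we may assume that $k=0$ is the lexicographically first index. Extend $c$ to $\nu=(m,n)\in\bC^2$ by the gamma function. Then
\[
\textstyle\sum_kP_k(\nu-k)\,c(\nu-k)=0
\]
identically, since after division by $c(\nu)$ this is a rational function vanishing on a Zariski dense set of lattice points.

Near $\nu=0$ the function $c(\nu)$ is a unit. For $k\ne0$, the factor $\ell$ clears any pole in the numerator of $c(\nu-k)$. The denominator contributes a factor $n^e$ if $k_2>0$. Otherwise $k_1>0\ge k_2$, and it contributes $m^3$, $m^2(m-3n)$ or $m^3(m-2n)$ respectively. All these factors lie in $(\ell A,n^e)$. Hence so does $\ell P_0$, and $P_0\in I$. Therefore a basis of $\bC[m,n]/I$ gives six independent elements of $\cD\varpi$.
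\end{proof}

By Griffiths transversality, $\omega$ is orthogonal to its derivatives of order at most two. So the \emph{Yukawa cubic}
\[
Y(\xi_1,\xi_2,\xi_3)=Q(\omega,\xi_1\xi_2\xi_3\omega)=-Q(\xi_1\omega,\xi_2\xi_3\omega)
\]
is a symmetric tensor, and multiplying $\omega$ by a function $\lambda$ multiplies $Y$ by $\lambda^2$. We write $[L]$ for the principal symbol of $L$, a function on covectors.

\begin{lemma}\label{lem:Y}
Suppose that at a point of $S$ the symbol $[L_2]$ vanishes on exactly two lines $\bC\alpha$, $\bC\beta$, and that $[L_3]$ vanishes on neither. Then $Y$ is a nonzero multiple of
\[
\alpha^3/[L_3](\alpha)-\beta^3/[L_3](\beta),
\]
and $\omega,\theta_x\omega,\theta_y\omega$ are linearly independent there.
\end{lemma}

\begin{proof}
As a functional on cubic symbols, $Y$ kills the multiples of $[L_2]$, so it is a combination of $\alpha^3$ and $\beta^3$. It also kills $[L_3]$, which fixes the ratio of the coefficients.

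A binary quadric and cubic with no common zero generate all forms of degree at least $4$. So every derivative of $\omega$ at the point is a combination of those of order at most $3$. By Lemma \ref{lem:PF} the derivatives span $H_\bC$, and hence $Y\ne0$. Finally, if $\xi\omega\in\bC\omega$ then $Y(\xi,\cdot,\cdot)=0$, which forces $\xi=0$.
\end{proof}

We will see that the hypothesis holds at a general point for each family. In particular $\tPhi$ is generically an immersion.

\subsection{$V_{(2,29)}$}
Near a general point choose algebraic functions $p,q,r_1,r_2$ with
\[
p+q=1,\qquad p^3+q^3=x+y,\qquad r_1^3=x-p^3,\qquad r_2^3=x-q^3 .
\]
Put $\delta=p-q$, so that $\delta^2=1-4pq$ and $x+y=p^2-pq+q^2=1-3pq$. The covectors
\begin{equation}\label{eq:ab}
\alpha=\frac{p\,d\log x+q\,d\log y}{r_1},\qquad \beta=\frac{q\,d\log x+p\,d\log y}{r_2}
\end{equation}
are zeros of $[L_2]$, and $[L_3]$ takes the value $-1$ on both. So $Y$ is proportional to $\alpha^3-\beta^3$.

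These forms are logarithmic. Let $\zeta=e^{2\pi i/3}$, and for $k=0,1,2$ put $b_k=p+\zeta^kr_1$ and $h_k=(1-b_k)/b_k$. Then $1-b_k=q-\zeta^kr_1$, so $\prod b_k=x$ and $\prod(1-b_k)=y$. Summing the identities $b_k\,d\log b_k+(1-b_k)\,d\log(1-b_k)=0$ gives
\begin{equation}\label{eq:log}
\textstyle\alpha=\sum_k\zeta^k\,d\log h_k .
\end{equation}
Conjugate the coefficients and put $\alpha^\dagger=\sum_k\zeta^{-k}\,d\log h_k$. Exchanging $p\leftrightarrow q$ and $r_1\leftrightarrow r_2$ gives a similar formula for $\beta$, and defines $\beta^\dagger$.

\begin{lemma}\label{lem:id}
Put $T=1/\delta$ and
\[
E_1=\frac{qx-py}{\delta^2r_1},\qquad E_2=\frac{px-qy}{\delta^2r_2},\qquad G=\frac{r_1r_2}{\delta^2}.
\]
Then
\begin{align}
\alpha^\dagger&=E_1\alpha-G\beta, & \beta^\dagger&=E_2\beta-G\alpha,\label{eq:dagger}\\
dT&=\tfrac23G(E_1\beta-E_2\alpha), & T^4-1&=8G(E_1E_2-G^2).\label{eq:T}
\end{align}
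\end{lemma}

\begin{proof}
Let $a_1=qx-py$ and $a_2=px-qy$. Then
\[
a_1=r_1^3+pq\delta,\qquad a_2=r_2^3-pq\delta=a_1+\delta^3+pq\delta .
\]
Solving \eqref{eq:ab} for $d\log x$ and $d\log y$ gives
\begin{equation}\label{eq:dp}
\delta\,d\log(x/y)=r_1\alpha-r_2\beta,\qquad 3\delta^2dp=\delta\,d(x+y)=a_2r_1\alpha-a_1r_2\beta .
\end{equation}
The second equation is the formula for $dT=-2\,dp/\delta^2$.

Next sum the identities $b_k(1-b_k)\,d\log h_k=-db_k$, in which $b_k(1-b_k)=pq-\zeta^k\delta r_1-\zeta^{-k}r_1^2$. The result is
\[
r_1^2\alpha^\dagger=3\,dp-\delta r_1\alpha-pq\,d\log(x/y).
\]
By \eqref{eq:dp}, $\delta^2$ times the right side equals $a_1r_1\alpha-r_1^3r_2\beta$. This is the formula for $\alpha^\dagger$, and the one for $\beta^\dagger$ follows by symmetry. Finally $r_2^3-r_1^3=\delta(1-pq)$, so
\[
\delta^6G(E_1E_2-G^2)=a_1a_2-r_1^3r_2^3=\delta^2pq(1-2pq)=\delta^2(1-\delta^4)/8.\qedhere
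\]
\end{proof}

\subsection{$V_{(2,38)}$ and $V_{(2,86)}$}
For $V_{(2,38)}$ substitute $x=u/(u-v)$ and $y=u^{-3}$. Then $\theta_x=(u-v)\partial_v$ and $\theta=u(\partial_u+\partial_v)$, so
\begin{equation}\label{eq:38}
\begin{aligned}
L_2&=u(u-v)\Big(\partial_u\partial_v-\frac{2}{9(u-v)^2}\Big),\\
L_3&=(\partial_u+\partial_v)^3-(u\partial_u+v\partial_v)^3 .
\end{aligned}
\end{equation}
In this case put $\Psi=\omega$, $\kappa=\frac29$ and $R(u)=1-u^3$.

For $V_{(2,86)}$ substitute $u=x(1+\sqrt y)$ and $v=x(1-\sqrt y)$. Then $\theta_x=u\partial_u+v\partial_v$ and $\theta=x(\partial_u+\partial_v)$, so
\begin{align*}
L_2&=-(u-v)^2\Big(\partial_u\partial_v-\frac{\partial_u-\partial_v}{2(u-v)}\Big),\\
[L_3]&=x\,(u\partial_u+v\partial_v)^2\big((1-u)\partial_u+(1-v)\partial_v\big).
\end{align*}
In this case put $\Psi=(u-v)^{1/2}\omega$, $\kappa=\frac14$ and $R(u)=u^2(1-u)$.

\begin{lemma}\label{lem:EPD}
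Let $Y_\Psi$ be the Yukawa cubic of $\Psi$. In both cases there is a constant $C\neq0$ such that
\[
\Psi_{uv}=\frac{\kappa}{(u-v)^2}\Psi,\qquad Y_\Psi=C\Big(\frac{du^3}{R(u)}-\frac{dv^3}{R(v)}\Big).
\]
\end{lemma}

\begin{proof}
The first equation restates $L_2\omega=0$. Lemma \ref{lem:Y} gives $Y_\Psi=A\,du^3+B\,dv^3$ with $R(u)A=-R(v)B\neq0$. Since $A=-Q(\Psi_u,\Psi_{uu})$, we have
\[
A_v=-Q(\Psi_{uv},\Psi_{uu})-Q(\Psi_u,\Psi_{uuv})=0,
\]
because $\Psi_{uv}$ is a multiple of $\Psi$ and $\Psi_{uuv}$ is a combination of $\Psi$ and $\Psi_u$. Likewise $B_u=0$. So $R(u)A$ is constant.
\end{proof}

\section{Computing the generic degree}\label{sec5}

Let $g$ be a branch near a general point. By \eqref{eq:branch}, $\omega\circ g$ is a function times $\gamma\omega$, so $g^*Y$ is proportional to $Y$. The Hessian of $A\alpha^3+B\beta^3$ is a nonzero multiple of $\alpha\beta$ when $AB\ne0$. Hence $g$ preserves or exchanges the two lines of Lemma \ref{lem:Y}. We now list all branches.

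\subsection{$V_{(2,29)}$}
The following is the classical residue argument (see \cite{Ros76}).

\begin{lemma}\label{lem:res}
If $f_j$ are nonzero algebraic functions and $\sum c_j\,d\log f_j=0$ with $c_j\in\bC$, then $\sum\bar c_j\,d\log f_j=0$.
\end{lemma}

\begin{proof}
Regard the $f_j$ as rational functions on a normal projective variety. Write $c_j=\sum_ln_{jl}e_l$, with $n_{jl}\in\bZ$ and with the $e_l$ linearly independent over $\bQ$. Taking residues along prime divisors shows that each $\prod_jf_j^{n_{jl}}$ has no zeros or poles, and so is constant. The relation therefore persists when each $e_l$ is replaced by $\bar e_l$.
\end{proof}

The branch $g$ preserves $\alpha^3-\beta^3$ up to a factor. So we can choose the order of $p,q$ and the cube roots $r_1,r_2$ near the target in such a way that
\[
g^*\alpha=c\,\alpha,\qquad g^*\beta=c\,\beta
\]
for one function $c\ne0$. By \eqref{eq:log} both forms are closed. Thus $dc\wedge\alpha=dc\wedge\beta=0$, and $c$ is constant. Lemma \ref{lem:res} now gives $g^*\alpha^\dagger=\bar c\,\alpha^\dagger$ and $g^*\beta^\dagger=\bar c\,\beta^\dagger$.

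By \eqref{eq:dagger}, $g^*$ multiplies each of $E_1,E_2,G$ by $\varepsilon=\bar c/c$. By \eqref{eq:T} we get $g^*T=\varepsilon^2c\,T+b$ for a constant $b$, and
\[
(\varepsilon^2c\,T+b)^4-1=\varepsilon^3(T^4-1).
\]
Comparing coefficients gives $b=0$, $\varepsilon^3=1$ and $|c|=1$. Hence $\varepsilon=c^{-2}$ and $(\varepsilon^2c)^2=\varepsilon^3=1$.

It follows that $g$ preserves $\delta^2=1-4pq$ and $G^3=(p^3q^3-xy)/\delta^6$. It therefore preserves $x+y=1-3pq$ and $xy$, so it is the identity or $\iota$. Both are branches, and $\deg\Phi=2$.

\subsection{$V_{(2,86)}$}
The first step applies to both families of Lemma \ref{lem:EPD}. In the coordinates $u,v$ we have $g=(U(u),V(v))$ or $g=(V(v),U(u))$, and $\Psi\circ g=\lambda\gamma\Psi$ for a function $\lambda$. Applying $\partial_u\partial_v$ gives
\[
\frac{\kappa\,U'V'}{(U-V)^2}\,\lambda\Psi=\lambda_v\Psi_u+\lambda_u\Psi_v+\Big(\lambda_{uv}+\frac{\kappa\lambda}{(u-v)^2}\Big)\Psi .
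\]
The vectors $\Psi,\Psi_u,\Psi_v$ are independent. So $\lambda$ is constant and
\[
\frac{U'(u)V'(v)}{(U(u)-V(v))^2}=\frac1{(u-v)^2}.
\]
Integrating in $u$ shows that $U$ is a M\"obius transformation. The left side is unchanged when $U^{-1}$ is applied to both $U$ and $V$, and comparing the poles in $u$ then gives $V=U$. Put $\eta=du^3/R(u)$. The equation $g^*Y_\Psi=\lambda^2Y_\Psi$ becomes
\begin{equation}\label{eq:eta}
U^*\eta=\pm\lambda^2\eta,
\end{equation}
with the minus sign when $g=(U(v),U(u))$.

For $V_{(2,86)}$, the form $\eta$ has poles of orders $2,1,3$ at $0,1,\infty$. So $U$ fixes these three points and is the identity. Since $x$ and $y$ are symmetric in $u$ and $v$, the branch $g$ is the identity, and $\deg\Phi=1$.

\subsection{$V_{(2,38)}$}
Here $\eta$ has a triple pole at $\infty$ and simple poles at the cube roots of unity. By \eqref{eq:eta}, $U(u)=\zeta^ku$ for some $k$, and then $U^*\eta=\eta$. Scaling $u$ and $v$ by $\zeta^k$ does not change $(x,y)$. So either $g$ is the identity, or $\lambda=\pm i$ and $g$ is the exchange of $u$ and $v$, namely
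\[
\tau(x,y)=\Big(1-x,\ \frac{x^3y}{(x-1)^3}\Big).
\]
Suppose the latter. The relation $\omega\circ\tau=\pm i\gamma\omega$ continues analytically along all paths in $S\cap\tau^{-1}(S)$. So composing a rational period with $\tau$ and multiplying by $i$ gives a rational period.

Let $\cF(x)={}_2F_1(\frac13,\frac23;1;x)$. By \eqref{eq:c},
\[
\varpi=\sum_{n\ge0}\frac{(-y/27)^n}{n!^3}\,x^{3n}\cF^{(3n)}(x).
\]
We have $(3n)!\le27^nn!^3$. Hence, by Cauchy's estimates, this series continues $\varpi$ for small $y$ along any path on which $\cF$ continues. Gauss's connection formula says that
\[
\cF(x)+\frac{\sqrt3}{2\pi}\,\cF(1-x)\log(1-x)
\]
is holomorphic at $x=1$. Thus a positive loop around $x=1$ adds $-i\sqrt3\,\cF(1-x)$ to $\cF(x)$. Let $\varpi'$ be the continuation of $\varpi$ along this loop.

Now $\varpi-\varpi'$ and $i\,\varpi\circ\tau$ are rational periods, holomorphic near $(\frac12,0)$. On $y=0$ they restrict to $i\sqrt3\,\cF(1-x)$ and $i\,\cF(1-x)$. A holomorphic solution of $L_3=27\theta_y^3+y(\cdots)$ that vanishes on $y=0$ is zero, as one sees from its lowest term in $y$. Therefore
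\[
\varpi-\varpi'=\sqrt3\cdot i\,\varpi\circ\tau .
\]
By Lemma \ref{lem:PF}, one nonzero vector of $H_\bQ$ is then $\sqrt3$ times another, which is absurd. So $\deg\Phi=1$, and Theorem \ref{thm:B} is proved.

In all three cases a general fiber of $\Phi$ maps to a single point of $\cM$. This proves Corollary \ref{cor:torelli}. The two remarks below are not used in the proofs.

\begin{remark}
The analogue of $\tau$ for the mirror of the degree $18$ hypersurface in $\mathbb P(1,1,1,6,9)$ is a known symmetry of that family \cite{CFKM94,AS12}. On $y=0$, the map $\tau$ is the Fricke involution of level $3$ \cite{ASYZ13}. By \eqref{eq:38}, $\tau$ preserves the Picard--Fuchs system of $V_{(2,38)}$. It thus carries the origin to a second corner with the same local monodromy over $\bC$. The list in \cite[\S4.2]{CD24} gives this corner a different LMHS type, and \cite[\S5.2]{CD24} relies on the type of the origin being unique. The rationality argument above supplies what is missing.
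\end{remark}

\begin{remark}
For $V_{(2,29)}$ the monodromy must be taken over $\cM$, as we have done. If $\Gamma$ is only the image of $\pi_1(S)$, then $\iota$ is not a branch, and our proof gives degree $1$.

Indeed, the discriminant in $(\bC^*)^2$ is the curve $\{(p^3,(1-p)^3)\}$. A general fiber over it has three nodes, permuted by $X_4\mapsto\zeta X_4$. This automorphism fixes $\omega$, so it acts trivially on $H_\bZ$ by Lemma \ref{lem:PF}. By the Picard--Lefschetz formula, the monodromy about the curve is then trivial modulo $3$. The monodromies about the two axes commute, and they are unipotent by the shape of $L_3$ and symmetry. So $\Gamma$ reduces modulo $3$ to a $3$-group. An element inducing $\iota$ near a general point of the diagonal would have finite even order, and by Minkowski's lemma so would its reduction.
\end{remark}

\end{document}
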